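# The rational cohomology of projection patterns in every codimension, and finite generation for all convex windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forrest, Hunton and Kellendonk characterised the canonical projection patterns whose cohomology is finitely generated, and gave formulae for their Betti numbers in codimension at most 3. We determine the rational cohomology in every degree and every codimension, with no finiteness, indecomposability or rationality hypothesis. There is an explicit threshold degree. From it up to the top degree every group has infinite rank. Below it every group is finitely generated, and one formula gives its rank. We also extend the finite generation criterion from polyhedral windows to all convex and all piecewise $C^1$ windows.

## 1. Introduction

### 1.1 Setting

Let $E\subset\mathbb R^N$ be a subspace of dimension $d\ge1$. Put $V=E^\perp$ and $n=\dim V\geq 1$, and assume that $E$ and $V$ meet $\mathbb Z^N$ only in $0$. The projection $\Gamma$ of $\mathbb Z^N$ to $V$ is then dense and has rank $N=n+d$. Up to linear isomorphism, every finitely generated dense subgroup of $\mathbb R^n$ arises in this way.

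A *window* is a nonempty compact set $K\subset V$ that is the closure of its interior. All our windows have Lebesgue-null boundary, and we identify functions that agree almost everywhere. Let $\Omega_K$ be the hull of the projection pattern with window $K$. Let $C(K)$ be the ring, without unit, generated by the functions $1_{K+\gamma}$, $\gamma\in\Gamma$. By [FHK, Theorems I.9.4 and II.4.2],

$$\check H^{d-p}(\Omega_K;\mathbb Z)\cong H_p(\Gamma;C(K)).\tag{1}$$

An *arrangement* is a $\Gamma$-invariant family $\mathcal C$ of affine hyperplanes of $V$ that has finitely many orbits and whose normals span $V$. Let $C(\mathcal C)$ be the group of compactly supported integer-valued functions that are constant on the chambers of some finite subfamily of $\mathcal C$.

For a polyhedral window, let $\mathcal C_K$ consist of the $\Gamma$-translates of its facet hyperplanes. For the canonical window, $C(K)=C(\mathcal C_K)$ [FHK, §IV.2]. Canonical patterns with $E^\perp\cap\mathbb Z^N\ne0$, such as Penrose tilings, are also reduced in [FHK] to groups of the form $H_p(\Gamma;C(\mathcal C))$.

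### 1.2 Previous results

* [FHK, IV.2.9, V.2.4, V.2.5] show that $H_*(\Gamma;C(\mathcal C))$ is finitely generated if and only if the vertices of $\mathcal C$ form finitely many orbits. Otherwise $H_0$ is infinitely generated. With finitely many vertex orbits they obtain the Euler characteristic for all $n$. Assuming also indecomposability, they give rank formulae for $n\le3$ [FHK, V.2.6–2.8]. For larger $n$ they have a spectral sequence with undetermined higher differentials.
* Kalugin [Ka] and Gähler, Hunton and Kellendonk [GHK] describe the finitely generated case by an arrangement of subtori, under a rationality hypothesis. [GHK] evaluate this description for $n\le3$. They also show that the torsion-freeness claims of [FHK] are wrong. We do not use those claims.
* Barge, Kellendonk and Schmieding [BKS] study the map from the cohomology of the torus, including the generic case of minimal stabilisers.
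* Julien [J] relates finite generation to minimal patch complexity for almost canonical windows. Koivusalo and Walton [KW] show that passing from a polytope to its hyperplanes needs a different condition, which they call quasicanonical.
* For polyhedral windows, Irving showed that finite generation forces the window to be almost canonical (see [GHK, §2]).

I know of no earlier Betti number formula for general $n$, no determination of the degrees of infinite rank, and no criterion that covers curved windows.

### 1.3 New results

A *flat* of $\mathcal C$ is a nonempty intersection of members of $\mathcal C$, and $V$ counts as a flat. A *vertex* is a flat of dimension 0. A *basis* of a flat $X$ of codimension $k$ is a set of $k$ members of $\mathcal C$ with intersection $X$. Let $\Gamma^X$ be the stabiliser of $X$.

Call $X$ *rigid* if the flats parallel to $X$ (that is, with the same direction space) form finitely many $\Gamma$-orbits. Otherwise call it *mobile*. Lemma 2.1 turns this into a finite rank test. Put

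$$e(X)=\operatorname{rk}\Gamma^X-\dim X,\qquad p_0=\max\{e(X):X\text{ mobile}\},$$

with $p_0=-1$ if no flat is mobile.

Let $A_X$ be the top-degree Orlik–Solomon group of the finitely many hyperplanes containing $X$. It is generated by alternating symbols $e_{H_1}\cdots e_{H_k}$, one for each ordered basis of $X$. The relations are

$$\sum_i(-1)^ie_{H_0}\cdots\widehat{e_{H_i}}\cdots e_{H_k}=0$$

for distinct $H_0,\dots,H_k\supset X$, where terms that are not bases of $X$ are omitted. The group $A_X$ is free of rank $|\mu(X)|$, where $\mu(X)=\mu(V,X)$ is the Möbius function of the poset of flats. The symbol of every basis is nonzero [OT, Chapter 3]. The boundary

$$\partial(e_{H_1}\cdots e_{H_k})=\sum_i(-1)^{i-1}e_{H_1}\cdots\widehat{e_{H_i}}\cdots e_{H_k}$$

maps $A_X$ into the sum of the $A_Y$ with $Y\supset X$ and $\dim Y=\dim X+1$.

The group $\Gamma^X$ fixes every hyperplane containing $X$. Translation therefore identifies the groups $A_X$ canonically along an orbit $[X]$. For $p\in\mathbb Z$ define

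$$M_p=\bigoplus_{[X]\text{ rigid}}A_X\otimes\Lambda^{p+\dim X}(\Gamma^X\otimes\mathbb Q).$$

The map $\partial$, tensored with the inclusions $\Lambda^q\Gamma^X\subset\Lambda^q\Gamma^Y$, makes $M_*$ a finite-dimensional complex. Let $R_p$ be the rank of the explicit rational matrix $M_p\to M_{p-1}$.

**Theorem A.** *Let $\mathcal C$ be any arrangement, in any codimension $n$.*

1. *For $0\le p\le p_0$, the group $H_p(\Gamma;C(\mathcal C))$ has infinite rank.*
2. *For $p>p_0$, it is finitely generated, of rank*
$$D_p=\sum_{[X]\text{ rigid}}|\mu(X)|\binom{\operatorname{rk}\Gamma^X}{p+\dim X}-R_p-R_{p+1}.\tag{2}$$

By (1), this gives every rational Betti number of every canonical pattern. We make no claim about the structure of the torsion.

For $n=2$, $N=2\nu$, finitely many vertex orbits and $p>0$, formula (2) becomes that of [FHK, V.2.6]:
$$D_p=\binom{2\nu}{p+2}+L_1\binom{\nu}{p+1}-r_p-r_{p+1}.$$
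Here the arrangement is indecomposable with $L_1$ orbits of lines, and $r_p$ is the rank of the span of the groups $\Lambda^{p+1}\Gamma^H$. Section 7 evaluates (2) for a family of arbitrary codimension.

Now let $K$ have finite perimeter, with reduced boundary $\partial^*K$ and inner unit normal $\nu_K$. Let $\mathcal N(K)$ be the set of lines spanned by vectors in the $\mathcal H^{n-1}$-essential range of $\nu_K$.

**Theorem B.** *For every window of finite perimeter,*
$$\operatorname{rk}\check H^d(\Omega_K)\ge\#\mathcal N(K)-n.$$
*In particular, the rank is infinite if $K$ has infinitely many normal directions.*

Call $K$ *piecewise $C^1$* if $\mathcal H^{n-1}(\partial K)<\infty$ and, up to an $\mathcal H^{n-1}$-null set, $\partial K$ is a finite union of connected embedded $C^1$ hypersurfaces, each relatively open in $\partial K$. Call $K$ *polyhedral* if $\partial K$ lies in finitely many hyperplanes.

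**Theorem C.** *Let $K$ be any convex window or any piecewise $C^1$ window. The following are equivalent.*

* *(a) $\check H^*(\Omega_K;\mathbb Z)$ is finitely generated.*
* *(b) $\check H^d(\Omega_K;\mathbb Q)$ is finite-dimensional.*
* *(c) $K$ is polyhedral and the vertices of $\mathcal C_K$ form finitely many orbits.*

*When these hold, $C(K)=C(\mathcal C_K)$, so (2) gives all Betti numbers.*

For polyhedral windows, (a)⇔(c) is essentially the combination of [FHK] with Irving's result. In Theorem C polyhedrality is a conclusion, and no almost canonical or quasicanonical condition is assumed.

**Corollary D.** *Let $n\ge2$. For almost every $E$, and for every $E$ if $d<n$, all convex and all piecewise $C^1$ windows have $\check H^d(\Omega_K)$ of infinite rank.*

Such hulls are not homeomorphic to hulls of substitution tilings in the sense of [FHK, II.5.2]. Harriss, Koivusalo and Walton [HKW] characterise when the pattern itself is substitutional.

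**Sources of ideas.** Lifting flats to subtori is due to Kalugin [Ka] and [GHK]. We prove that suitable lifts always exist for rigid flats. The complex $M_*$ is modelled on Orlik–Solomon models of abelian arrangements [Bi] and on Dupont's work on translational scissors congruence [D]. Section 4.2 adapts the Auslander–Lichtenbaum idea of rigidity of Tor to modules that are not finitely generated. The functionals in Sections 5 and 6 are of Hadwiger type, like the flag invariants in [FHK, Chapter IV].

## 2. Flats and a resolution

In Sections 2–4 write $C=C(\mathcal C)$. Write each $H\in\mathcal C$ as $\{\ell_H=c_H\}$, where the linear form $\ell_H$ depends only on the direction of $H$. For a basis $B=\{H_1,\dots,H_k\}$ of a flat, abbreviate $\ell_i=\ell_{H_i}$ and $c_i=c_{H_i}$, and set

$$G_B=\operatorname{coker}\Big((\ell_1,\dots,\ell_k):\Gamma\to\bigoplus_i\ell_i(\Gamma)\Big).$$

Each $\ell_i(\Gamma)$ is dense in $\mathbb R$, so it has rank at least 2.

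**Lemma 2.1.** *A flat $X$ is rigid if and only if $G_B$ is finite for every basis $B$ of every flat parallel to $X$. A flat containing a rigid flat is rigid.*

*Proof.* The flats $\bigcap_i(H_i+\gamma_i)$ are parametrised by $\bigoplus_i\ell_i(\Gamma)$, and their orbits by $G_B$. Since $\mathcal C$ has finitely many orbits, finitely many such families exhaust the flats parallel to $X$. This proves the first claim.

If $Y\supset X$, a basis $B$ of a flat parallel to $Y$ extends to a basis $B'$ of a flat parallel to $X$. The group $G_{B'}$ surjects onto $G_B$, which proves the second claim. ∎

Every flat contains a vertex. So if some flat is mobile, the vertices are mobile and $p_0\ge0$.

Put $A_k=\bigoplus_{\operatorname{codim}X=k}A_X$, where the sum is over all flats.

**Proposition 2.2.** *There is an exact sequence of $\Gamma$-modules*
$$0\to C\to A_n\xrightarrow{\partial}A_{n-1}\to\cdots\to A_0\to0.$$

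*Proof.* For $\mathcal F\subset\mathcal C$, let $P(\mathcal F)$ be the augmented chain complex of the nerve of $\mathcal F$. We grade it so that a set $S$ with $\bigcap S\neq\emptyset$ has degree $|S|$.

Suppose that $\mathcal F$ is finite and its normals span $V$. The nerve theorem gives
$$H_j(P(\mathcal F))\cong\tilde H_{j-1}\big(\textstyle\bigcup\mathcal F\big)\cong H_j\big(V,\textstyle\bigcup\mathcal F\big),$$
naturally under inclusions and translations. No chamber contains a line, so each unbounded chamber has contractible boundary. Hence the last group is zero for $j\ne n$, and is free on the bounded chambers for $j=n$.

Orient $V$, and identify a class in degree $n$ with its local degree function. Inclusions of families then become inclusions of groups of functions. In the direct limit, $P(\mathcal C)$ has homology $C$ in degree $n$ and no other homology.

Filter $P(\mathcal C)$ by the codimension of $\bigcap S$. The associated graded complex is $\bigoplus_XP_X$, where $P_X$ is spanned by the sets with intersection $X$.

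Let $k=\operatorname{codim}X\geq 1$. Then $P_X$ is the complex of the full simplex on the hyperplanes containing $X$, modulo the subcomplex of sets with larger intersection. That subcomplex is the crosscut complex of a geometric lattice of rank $k$. By Folkman's theorem [F], its reduced homology lies in dimension $k-2$. So $P_X$ has homology only in degree $k$, which is also true for $X=V$.

Degree $k$ is the lowest degree of $P_X$, and $H_k(P_X)$ has exactly the presentation defining $A_X$. The spectral sequence of the filtration therefore reduces to the complex $(A_*,\partial)$. All these constructions are equivariant. ∎

Write $\mathbb H$ for the hyperhomology of $\Gamma$. By Proposition 2.2,
$$H_p(\Gamma;C)=\mathbb H_{n+p}(A).$$
By Lemma 2.1 the rigid flats span a subcomplex $A'$. Put $A''=A/A'$. For each of these complexes, Shapiro's lemma gives a spectral sequence

$$E^1_{k,q}=\bigoplus_{[X],\ \operatorname{codim}X=k}A_X\otimes\Lambda^q\Gamma^X\ \Longrightarrow\ \mathbb H_{k+q},\tag{3}$$

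where the sum is over the relevant orbits. In total degree $n+p$ we have $q=p+\dim X$, so $X$ contributes only when $p\le e(X)$.

There are finitely many directions of flats, and hence finitely many rigid orbits. So $\mathbb H_*(A')$ is finitely generated. Also $\mathbb H_{n+p}(A'')=0$ for $p>p_0$. The long exact sequence gives

$$H_p(\Gamma;C)\cong\mathbb H_{n+p}(A')\qquad(p>p_0).\tag{4}$$

This proves finite generation in Theorem A(2).

## 3. The rank formula

**Lemma 3.1.** *One can assign to each rigid flat $X$ a nonempty affine subspace $\tilde X\subset\Gamma\otimes\mathbb R$, with direction $\Gamma^X\otimes\mathbb R$, in a way that preserves inclusions and commutes with $\Gamma$.*

*Proof.* We first choose, for every nonzero finite-dimensional $\mathbb Q$-subspace $U\subset\mathbb R$, a $\mathbb Q$-linear retraction $r_U:\mathbb R\to U$ such that

$$r_{aU}(at)=a\,r_U(t)\qquad(a\in\mathbb R^\times).\tag{5}$$

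Take one $U$ from each homothety class. The set $F=\{a\in\mathbb R:aU\subset U\}$ is a domain of finite dimension over $\mathbb Q$, and hence a field. Choose $r_U$ to be $F$-linear, and define $r_{aU}$ by (5). This is well defined because $aU=bU$ implies $a/b\in F$.

Let $\Gamma_{\mathbb Q}\subset V$ be the rational span of $\Gamma$, and put $U_H=\ell_H(\Gamma_{\mathbb Q})$. For rigid $X$ define
$$X'=\{y\in\Gamma_{\mathbb Q}:\ \ell_H(y)=r_{U_H}(c_H)\text{ for all }H\supset X\}.$$
This assignment preserves inclusions. It commutes with $\Gamma$ because $r_{U_H}$ fixes $\ell_H(\Gamma)$. If $X'$ is nonempty, it is a coset of $\Gamma^X\otimes\mathbb Q$.

To see that it is nonempty, choose a basis $H_1,\dots,H_k$ of $X$ and write $U_i=U_{H_i}$. By rigidity, $\Gamma_{\mathbb Q}\to\bigoplus_iU_i$ is onto. So there is $y\in\Gamma_{\mathbb Q}$ with $\ell_i(y)=r_{U_i}(c_i)$ for all $i$.

For any $H\supset X$ we have $\ell_H=\sum a_i\ell_i$ and $c_H=\sum a_ic_i$ with real $a_i$. Surjectivity gives $a_iU_i\subset U_H$. If $a_i\ne0$, then exchanging $H_i$ for $H$ gives another basis of $X$, and the same argument gives $a_i^{-1}U_H\subset U_i$. Thus $U_H=a_iU_i$ whenever $a_i\neq0$. By (5),
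$$r_{U_H}(c_H)=\sum_ia_i\,r_{U_i}(c_i)=\ell_H(y).$$
So $y\in X'$. Let $\tilde X$ be the real affine hull of $X'$ in $\Gamma\otimes\mathbb R$. ∎

*Proof of formula (2).* The real dual of $\mathbb H_*(A')$ is the hypercohomology of $\Gamma$ with coefficients in $\operatorname{Hom}(A',\mathbb R)$. Write $A_X^*=\operatorname{Hom}(A_X,\mathbb R)$, and let $\mathcal E^q$ denote smooth $q$-forms. Consider the double complex of $\Gamma$-modules
$$\mathcal D^{k,q}=\prod_{X\text{ rigid},\ \operatorname{codim}X=k}A_X^*\otimes\mathcal E^q(\tilde X).$$
One differential is the exterior derivative. The other is the transpose of $\partial$, tensored with restriction from $\tilde Y$ to $\tilde X$. By the Poincaré lemma, $\operatorname{Hom}(A',\mathbb R)\to\operatorname{Tot}\mathcal D$ is a quasi-isomorphism.

The group $\Gamma^X$ acts on $\tilde X$ as a lattice. A partition of unity therefore shows that $\mathcal E^q(\tilde X)$ has no higher $\Gamma^X$-cohomology. By Shapiro's lemma, $\mathcal D^{k,q}$ has no higher $\Gamma$-cohomology. So the hypercohomology is computed by the invariants
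$$(\mathcal D^{k,q})^\Gamma=\bigoplus_{[X]\text{ rigid},\ \operatorname{codim}X=k}A_X^*\otimes\mathcal E^q(\tilde X/\Gamma^X).$$

Each $\tilde X/\Gamma^X$ is a compact torus. Constant forms restrict to constant forms on affine subspaces, so they form a double subcomplex. For each $k$, the inclusion of this subcomplex is an isomorphism on de Rham cohomology. It is therefore a quasi-isomorphism of total complexes.

On constant forms the exterior derivative vanishes. What remains in total degree $n+p$ is the dual of $M_p\otimes\mathbb R$, with the transposed differential. By (4), the rank of $H_p(\Gamma;C)$ is
$$\dim H_p(M_*)=\dim M_p-R_p-R_{p+1}.$$
This is (2). ∎

## 4. The degrees of infinite rank

### 4.1 The degree $p_0$

Assume $p_0\ge0$. By Lemma 2.1, choose a mobile flat $X$ with $e(X)=p_0$ and a basis $B=\{H_1,\dots,H_k\}$ of $X$ such that $G_B$ is infinite.

We claim that each summand $\ell_i(\Gamma)$ has infinite image in $G_B$. Suppose that this fails for some $i$, and put $Y=\bigcap_{j\ne i}H_j$. The quotient of $G_B$ by that image is $G_{B\setminus\{H_i\}}$, which is then infinite. So $Y$ is mobile. The kernel of $\ell_i(\Gamma)\to G_B$ is $\ell_i(\Gamma^Y)\cong\Gamma^Y/\Gamma^X$. It has finite index in $\ell_i(\Gamma)$, and hence rank at least 2. This gives $e(Y)\ge e(X)+1$, a contradiction.

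Choose $t_i\in\ell_i(\Gamma)$ whose image $g_i\in G_B$ has infinite order. For $s\in\bigoplus_i\ell_i(\Gamma)$, put $H_i(s_i)=\{\ell_i=c_i+s_i\}$ and
$$z_s=\prod_{i=1}^k\big(e_{H_i(s_i)}-e_{H_i(s_i+t_i)}\big)\in A_k.$$
The product is to be expanded into $2^k$ symbols. The terms of $\partial z_s$ cancel in pairs, and $\Gamma^X$ fixes $z_s$. So $1\mapsto z_s$ defines a chain map to $A''$ from the module $\mathbb Z[\Gamma/\Gamma^X]$ placed in degree $k$.

Let $q=\operatorname{rk}\Gamma^X$, and let $\omega$ generate $\Lambda^q\Gamma^X$. By naturality, $z_s\otimes\omega$ is a permanent cycle in the spectral sequence (3) for $A''$. Its total degree is $k+q=n+p_0$. That spectral sequence vanishes in higher total degrees. Hence no differential enters position $(k,q)$, and $E^\infty_{k,q}\subset E^1_{k,q}$.

The elements $e_{H_1(s_1)}\cdots e_{H_k(s_k)}\otimes\omega$ of $E^1_{k,q}$ depend only on the class of $s$ in $G_B$. Distinct classes give nonzero elements of distinct summands. So these elements span a copy of the group ring $\mathbb Z[G_B]$, in which
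$$z_s\otimes\omega=[s]\prod_i(1-[g_i]).$$
Multiplication by $1-[g]$ is injective when $g$ has infinite order. These cycles therefore span a group of infinite rank.

Thus $\mathbb H_{n+p_0}(A'')$ has infinite rank. Since $\mathbb H_*(A')$ is finitely generated, $H_{p_0}(\Gamma;C)$ has infinite rank too.

### 4.2 There are no gaps

The following proposition completes the proof of Theorem A.

**Proposition 4.1.** *If $p\geq0$ and $H_p(\Gamma;C)$ has finite rank, then so does $H_{p+1}(\Gamma;C)$.*

*Proof.* Let $S$ be the completed symmetric algebra of $\Gamma\otimes\mathbb Q$. A basis $\gamma_1,\dots,\gamma_N$ of $\Gamma$ identifies it with $\mathbb Q[[x_1,\dots,x_N]]$. Let $\mathfrak m$ be its maximal ideal.

For a $\mathbb Q\Gamma$-module $W$, let $\gamma_i$ act on $W[[x]]$ by $\gamma_i\exp(x_i)$. This construction is exact in $W$ and independent of the basis. Call $W$ *good* if $H_j(\Gamma;W[[x]])=0$ for all $j>0$. These groups are the Koszul homology of the commuting operators $u_i=\gamma_i\exp(x_i)-1$.

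*Step 1: each $A_k\otimes\mathbb Q$ is good.* Group the flats by direction. This writes $A_k\otimes\mathbb Q$ as a finite sum of modules $W$, each free over $\mathbb Q[\Gamma/\Gamma^X]$ for some $X$.

The subgroup $\Gamma^X$ is saturated in $\Gamma$, so we may assume that $\gamma_1,\dots,\gamma_r$ is a basis of it. For $i\le r$, the operator $u_i$ is $x_i$ times a unit. These operators form a regular sequence on $W[[x]]$, with quotient $W[[x_{r+1},\dots,x_N]]$.

On this quotient, the remaining operators have leading terms $\gamma_i-1$. Their Koszul complex on the free module $W$ is exact in positive degrees. Solving order by order in $x$ gives the same exactness for the $u_i$. So $W$ is good.

*Step 2: $C\otimes\mathbb Q$ is good.* By the long exact sequence, the kernel of a surjection between good modules is good. Apply this repeatedly to Proposition 2.2, starting from the right.

*Step 3: a minimal complex.* Let $(Q,b)$ be the Koszul complex of the operators $\gamma_i-1$ on $C\otimes\mathbb Q$. Split it as a graded vector space,
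$$Q=T\oplus Q'\oplus bQ',$$
with $bT=0$ and $b$ injective on $Q'$. Then $T_j\cong H_j(\Gamma;C)\otimes\mathbb Q$.

The Koszul complex of the $u_i$ is $Q[[x]]$, with an $S$-linear differential $\hat b\equiv b \pmod{\mathfrak m}$. The component $Q'[[x]]\to(bQ')[[x]]$ of $\hat b$ is invertible, by a geometric series. Hence $Q'[[x]]\oplus\hat b(Q'[[x]])$ is an acyclic subcomplex, complementary as a graded $S$-module to $T[[x]]$.

The quotient by this subcomplex is $T[[x]]$, with an $S$-linear differential that vanishes modulo $\mathfrak m$. By Step 2 it is exact in positive degrees.

*Step 4.* Suppose that $T_p$ is finite-dimensional. Since $S$ is Noetherian, the image $I$ of $T_{p+1}[[x]]\to T_p[[x]]$ is a finitely generated $S$-module. By exactness in degree $p+1$,
$$I\cong\operatorname{coker}\big(T_{p+2}[[x]]\to T_{p+1}[[x]]\big).$$
Reducing modulo $\mathfrak m$ gives $I/\mathfrak mI\cong T_{p+1}$. So $T_{p+1}$ is finite-dimensional. ∎

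## 5. Proof of Theorem B

We use three standard facts about bounded sets $F,G$ of finite perimeter [M, Chapters 15–16].

* The distributional gradient is $D1_F=\nu_F\,\mathcal H^{n-1}|_{\partial^*F}$.
* We have $\nu_F=\pm\nu_G$ at $\mathcal H^{n-1}$-almost every point of $\partial^*F\cap\partial^*G$.
* The set $F\cap G$ has finite perimeter, and $\partial^*(F\cap G)\subset\partial^*F\cup\partial^*G$ up to an $\mathcal H^{n-1}$-null set.

Let $\varphi$ be an odd continuous real function on the unit sphere of $V$. Define
$$\Phi(F)=\int_{\partial^*F}\varphi(\nu_F)\,d\mathcal H^{n-1},\qquad w_F=\varphi(\nu_F)\,\nu_F.$$

**Step 1: $\Phi$ defines a homomorphism $H_0(\Gamma;C(K))\to\mathbb R$.** Since $\varphi$ is odd, $w_F=w_G$ almost everywhere on $\partial^*F\cap\partial^*G$. For finitely many sets $F_i$, the fields $w_{F_i}$ therefore glue to one bounded Borel field $w$, and $\Phi(F_i)=\int w\cdot D1_{F_i}$.

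It follows that $\sum a_i1_{F_i}=0$ implies $\sum a_i\Phi(F_i)=0$. So $\Phi$ extends additively to $C(K)$. It is also translation invariant.

For $t=(t_1,t_2)\in V^2$, put $t_3=0$ and $F_t=\bigcap_{i=1}^3(K+t_i)$.

**Step 2: $t\mapsto\Phi(F_t)$ is continuous.** Fix $t^0$ and $\varepsilon>0$. Let $w$ be the glued field on $\Sigma=\bigcup_i(\partial^*K+t_i^0)$. Choose $w'\in C_c^1(V;V)$ with $\int_\Sigma|w-w'|\,d\mathcal H^{n-1}<\varepsilon$. For every $t$, the three facts above give
$$\Big|\Phi(F_t)+\int_{F_t}\operatorname{div}w'\Big|\le\sum_{i=1}^3\int_{\partial^*K}|w_K(x)-w'(x+t_i)|\,d\mathcal H^{n-1}(x).$$
The right side is continuous in $t$ and is less than $3\varepsilon$ at $t^0$. The integral $\int_{F_t}\operatorname{div}w'$ is also continuous in $t$. Since $\varepsilon$ is arbitrary, the claim follows.

**Step 3: if $\Phi$ vanishes on $C(K)$, then $\varphi$ agrees with a linear function on the essential range of $\nu_K$.** By assumption $\Phi(F_t)=0$ for $t\in\Gamma^2$. By Step 2 and density, this holds for all $t$.

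Let $\sigma=\varphi(\nu_K)\mathcal H^{n-1}|_{\partial^*K}$. Since $\partial K$ is Lebesgue-null, Fubini's theorem shows that, for almost every $t$,
$$\mathcal H^{n-1}\big((\partial^*K+t_i)\cap(\partial K+t_j)\big)=0\qquad(i\ne j).$$
For such $t$, the other two indicator functions are locally constant near almost every point of $\partial^*K+t_i$. Hence

$$0=\Phi(F_t)=\sum_{i=1}^3\int\prod_{j\ne i}1_K(x+t_i-t_j)\,d\sigma(x).\tag{6}$$

For $\xi\in V$ put
$$\kappa(\xi)=\int_K\exp(\xi\cdot x)\,dx>0,\qquad \lambda(\xi)=\frac1{\kappa(\xi)}\int\exp(\xi\cdot x)\,d\sigma(x).$$
Multiply (6) by $\exp(-\xi_1\cdot t_1-\xi_2\cdot t_2)$ and integrate over $t$. With $\xi_3=-\xi_1-\xi_2$, the $i$-th term becomes $\kappa(\xi_1)\kappa(\xi_2)\kappa(\xi_3)\lambda(\xi_i)$. Therefore
$$\lambda(\xi_1)+\lambda(\xi_2)+\lambda(-\xi_1-\xi_2)=0\qquad\text{for all }\xi_1,\xi_2.$$
This gives in turn that $\lambda(0)=0$, that $\lambda$ is odd, and that $\lambda$ is additive. Since $\lambda$ is continuous, $\lambda(\xi)=-v\cdot\xi$ for some $v\in V$.

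The measure $v\cdot D1_K$ has Laplace transform $-(v\cdot\xi)\kappa(\xi)$, which is that of $\sigma$. Compactly supported measures are determined by their Laplace transforms, so $\sigma=v\cdot D1_K$. Thus $\varphi(\nu_K)=v\cdot\nu_K$ almost everywhere. By continuity, $\varphi(u)=v\cdot u$ on the whole essential range.

**Step 4.** Choose pairwise non-parallel vectors $u_1,\dots,u_s$ in the essential range. Evaluation at these vectors maps the odd continuous functions onto $\mathbb R^s$. By Step 3, it maps the kernel of
$$\varphi\longmapsto\Phi\in\operatorname{Hom}(H_0(\Gamma;C(K)),\mathbb R)$$
into a subspace of dimension at most $n$. So the image of $\varphi\mapsto\Phi$ has dimension at least $s-n$. Theorem B now follows from (1). ∎

## 6. Proof of Theorem C

Convex and piecewise $C^1$ windows satisfy $\mathcal H^{n-1}(\partial K)<\infty$. They therefore have null boundary and finite perimeter [AFP, Proposition 3.62].

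Let $K$ be polyhedral. Call $x\in\partial K$ a *facet point* if $K$ coincides with a half-space near $x$. Facet points are dense in $\partial K$, since finitely many affine subspaces of codimension 2 cannot disconnect a ball. So the facet hyperplanes cover $\partial K$. Their normals span $V$ because $K$ is bounded. Thus $\mathcal C_K$ is an arrangement, and $C(K)\subset C(\mathcal C_K)$.

**Lemma 6.1.** *For each $x\in V$, the germs at $x$ of elements of $C(K)$ form a unital ring. A compactly supported function whose germ at every point lies in this ring belongs to $C(K)$.*

*Proof.* Let $y\ne x$. If $a\in\operatorname{int}K$ nearly maximises the scalar product with $y-x$ on $K$, then $a+y-x\notin K$. Any $\gamma\in\Gamma$ close enough to $x-a$ then has $x\in\operatorname{int}K+\gamma$ and $y\notin K+\gamma$.

By compactness, every neighbourhood of $x$ contains a finite intersection of $\Gamma$-translates of $K$ that has $x$ in its interior. This proves the first claim.

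Given $f$ as in the second claim, cover its support by the interiors of finitely many such intersections. Choose them so small that $f$ agrees with some $f_i\in C(K)$ on the $i$-th one, and let $h_i$ be its indicator function. Then
$$f=\sum_if_ih_i\prod_{j<i}(1-h_j)\in C(K).\qquad∎$$

**Lemma 6.2.** *A homomorphism on $\Gamma$ with infinite image takes infinitely many values on $\Gamma\cap O$, for every nonempty open set $O\subset V$.*

*Proof.* The image surjects onto $\mathbb Z$. So it suffices to show that a homomorphism $\chi:\Gamma\to\mathbb Z$ that is bounded on $\Gamma\cap O$ is zero.

After translating, $|\chi|\le c$ on $\Gamma\cap B(0,r)$ for some $c$ and $r>0$. Take an integer $m>c$. For $\gamma\in\Gamma\cap B(0,r/m)$ we have $m|\chi(\gamma)|\le c$, so $\chi(\gamma)=0$. These elements generate $\Gamma$, because $\Gamma$ is dense in the connected group $V$. ∎

**(a) implies (b).** This is immediate.

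**(c) implies (a).** Let $H\in\mathcal C_K$, and extend $\{H\}$ to a basis $B$ of a vertex. The group $G_B$ is finite. So, in the coordinates $\ell_1,\dots,\ell_n$,

$$\Gamma\supset m\bigoplus_{i=1}^n\ell_i(\Gamma)\quad\text{for some integer }m\ge1.\tag{7}$$

In particular, $\Gamma^H$ is dense in the direction space of $H$. Hence near any point of $H$, some $\Gamma$-translate of $K$ coincides with a half-space bounded by $H$.

Lemma 6.1 now gives $C(K)=C(\mathcal C_K)$. All flats are rigid by Lemma 2.1, so Theorem A gives (a) and the Betti numbers.

**(b) implies that $K$ is polyhedral.** By Theorem B, $\mathcal N(K)$ is finite.

If $K$ is convex, almost every point of $\partial^*K$ then lies on one of finitely many supporting hyperplanes. If $K$ is piecewise $C^1$, the normal line is continuous on each piece and takes values in $\mathcal N(K)$. It is therefore constant there, so each piece lies in a hyperplane.

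In both cases $|D1_K|$ is carried by finitely many hyperplanes. Its support is $\partial K$, because $K$ is the closure of its interior. So $K$ is polyhedral.

**(b) implies that there are finitely many vertex orbits.** Suppose not. Then there are facet hyperplanes $H_1,\dots,H_n$ forming a basis $B$ of a vertex, with $G_B$ infinite. Renumber them so that $B'=\{H_1,\dots,H_k\}$ is a minimal subset for which $G=G_{B'}$ is infinite. Use $\ell_1,\dots,\ell_n$ as coordinates on $V$, with the sup norm.

Let $\bar G=\mathbb R^k/(\ell_1,\dots,\ell_k)(\Gamma)$, which contains $G$. For $i\le k$, let $\iota_i:\mathbb R\to\bar G$ be the map given by the $i$-th coordinate axis. By minimality, $G/\iota_i(\ell_i\Gamma)$ is finite. So $\iota_i(\ell_i\Gamma)$ is infinite.

*Boxes in $C(K)$.* Choose facet points $y_i$ and $r>0$ such that, within distance $3r$ of $y_i$, the window coincides with a half-space bounded by $H_i$. Put
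$$I_i=\{\ell_i(y_i+\gamma):\ \gamma\in\Gamma,\ \|y_i+\gamma\|<r\}.$$
This is an infinite subset of $(-r,r)$. For each $a\in I_i$, some $\Gamma$-translate of $K$ coincides on $B(0,2r)$ with a half-space bounded by $\{\ell_i=a\}$. By Lemma 6.1, $C(K)$ contains the indicator function of every box $\prod_i[a_i,b_i]$ with $a_i<b_i$ in $I_i$.

By Lemma 6.2, $\iota_i(I_i)$ is an infinite subset of a coset of $G$ for each $i\le k$.

*An invariant.* Let $f$ be compactly supported and constant on the chambers of a finite family of hyperplanes. For $a\in\mathbb R$, the jump $f(a+,\cdot)-f(a-,\cdot)$ is a function of the same kind in one fewer variable. It is zero almost everywhere for all but finitely many $a$.

Take jumps successively in the first $k$ coordinates, and integrate over the other $n-k$. This gives a finitely supported real function on $\mathbb R^k$. Push it forward to an element $J(f)$ of the group ring $\mathbb R[\bar G]$.

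The map $J$ is additive and $\Gamma$-invariant, so it factors through $H_0(\Gamma;C(K))$. On a box its value is
$$\prod_{i>k}(b_i-a_i)\cdot\prod_{i\le k}\big([\iota_ia_i]-[\iota_ib_i]\big).$$

The torsion subgroup of $G$ is finite. So for $2\le i\le k$ we can fix $a_i<b_i$ in $I_i$ such that $\iota_i(b_i-a_i)$ has infinite order. The corresponding factors are not zero divisors. Fix $a_i<b_i$ in $I_i$ arbitrarily for $i>k$.

As $a_1<b_1$ vary in $I_1$, the first factor spans an infinite-dimensional space. Hence so do the values of $J$. By (1), this contradicts (b). ∎

*Proof of Corollary D.* If the rank is finite, then (7) holds. Each $\ell_i(\Gamma)$ has rank at least 2, so $N\ge2n$, that is, $d\ge n$.

Moreover, (7) shows that $\Gamma$ contains two rationally independent collinear vectors. This means that $E$ meets some rational 2-plane nontrivially. When $n\ge2$, the subspaces $E$ with this property form a countable union of null sets. ∎

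## 7. Examples

**Every threshold occurs.** In codimension 2 only vertices can be mobile, so infinite generation gives $p_0=0$. Take the product of such an arrangement with a codimension-one arrangement whose group has rank $d'+1$. The mobile flats are the vertices and the lines $\{v\}\times\mathbb R$, so $p_0=d'$. Thus every value $0\le p_0\le d-1$ occurs.

**Simplex windows in any codimension.** Let $L\subset\mathbb R$ be a finitely generated subgroup of rank $\nu\ge2$. Put
$$V=\Big\{y\in\mathbb R^{n+1}:\sum y_i=0\Big\},\qquad\Gamma=V\cap L^{n+1},\qquad K=\{y\in V:y_i\ge c_i\text{ for all }i\},$$
where $\sum c_i$ is negative and does not lie in $L$. Here $d=n(\nu-1)$.

There is one orbit of flats for each nonempty set $T\subset\{0,\dots,n\}$ of unconstrained coordinates. For this orbit,
$$\dim X=|T|-1,\qquad A_X=\mathbb Z,\qquad \Gamma^X=\ker(L^T\xrightarrow{\ \Sigma\ }L).$$
So Theorem C applies.

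Let $\Lambda$ be the exterior algebra on $\operatorname{Hom}(L,\mathbb Q)$. Consider the complex $(\Lambda\to\mathbb Q)^{\otimes(n+1)}$, with terms $F_j=\bigoplus_{|T|=j+1}\Lambda^{\otimes T}$ for $-1\le j\le n$. It is exact except at $j=n$. For $j\ge0$, the module $F_j$ is free over the diagonal copy of $\Lambda$. The dual of $M_*$ is $F_{\ge0}\otimes_\Lambda\mathbb Q$, where position $j$ and exterior degree $q$ correspond to $p=q-j$.

In position $j<n$ the homology is $\operatorname{Tor}_j^\Lambda(\mathbb Q,\mathbb Q)$. This has dimension $\binom{\nu+j-1}{j}$ and exterior degree $j$, so it contributes only to $p=0$. In exterior degree $q\ge n$, only position $n$ has homology, and its dimension is the Euler characteristic. Hence, for $p\ge0$,
$$\operatorname{rk}\check H^{d-p}(\Omega_K)=\sum_{j=0}^n(-1)^{n-j}\binom{n+1}{j+1}\binom{\nu j}{n+p}+\delta_{p,0}\binom{\nu+n-1}{n-1}.$$
For $n=4$ and $\nu=2$, the Betti numbers in degrees $0,\dots,4$ are $1,8,23,26,15$.
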